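\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mT}{\mathcal T}
\newcommand{\mE}{\mathcal E}
\newcommand{\mM}{\mathcal M}
\newcommand{\mS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\Theta}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ma}{\mathfrak a}
\newcommand{\wit}{\widetilde}
\newcommand{\wma}{\wit{\mathfrak a}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
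\newcommand{\rmd}{\mathrm d}

\begin{document}
\title[Uniqueness of the critical rate and self-decomposability]
{Uniqueness of the critical rate and self-decomposability for concave
differential equations with nonautonomous asymptotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition functions $\G$ for which rate-induced tipping in
$y'=f(t,y,\G(c(t-s)))$ is always governed by a single critical rate are
determined, for concave monotone systems of any dimension. They are exactly
the distribution functions of L\'evy's self-decomposable laws. For these
functions, which include the usual ramps built on $\arctan$ and $\tanh$, there
is $c_*\in(0,\infty]$ such that the system tracks for every phase $s$ if
$c<c_*$, and tips for some phase if $c>c_*$. For any other $\G$, and in
particular for every ramp of finite duration, there are a periodic Riccati
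equation and an autonomous quadratic system which tip at one rate and track,
for every phase, at a higher one. Uniqueness of the critical rate is also
proved for log-concave reaction-diffusion and integrodifference models of a
population with a strong Allee effect in a moving habitat.
\end{abstract}
\maketitle

\section{Introduction}
Many models in climate science and ecology have tipping points: thresholds in
the external conditions beyond which the state of the system changes
drastically. In \emph{rate-induced tipping} (see Ashwin, Wieczorek, Vitolo and
Cox \cite{awvc}, and the review \cite{racw}), the threshold concerns the speed
of the change. A system which adapts to a slow shift of its parameters is
thrown off its attractor when the same shift is performed quickly. The number
that one wishes to extract from such a model is the \emph{critical rate}, and
its use as a safety limit rests on a tacit principle: if a transition is safe,
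then so is any slower one.

This principle is false in general, and little is known about when it is true.
The theory of Ashwin, Perryman and Wieczorek \cite{aspw}, Kiers and Jones
\cite{kijo}, and Wieczorek, Xie and Ashwin \cite{wixa} gives conditions for
tipping to occur at some rate, or at none. It does not say that the tipping
rates form a half-line, and an example in \cite[Section~3.1]{aspw} tips only in
a bounded window of rates. For scalar quadratic equations, a unique tipping
point has been obtained when the size of the transition varies (Longo,
N\'u\~nez and Obaya \cite{lno1}), and when its size and its rate vary together
(Beekmann and Lux-Gottschalk \cite{belu}). Barker, Fleurantin, Holzer, Jones
and Wieczorek \cite{bfhjw} have recently checked uniqueness numerically for a
model of a moving habitat, and have posed the problem of finding conditions
which guarantee it.

The question is more delicate when the past and future systems depend on time.
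This setting was introduced by Longo, N\'u\~nez, Obaya and Rasmussen
\cite{lnor} for
\begin{equation}\label{1.lnor}
 y'=-\Big(y-\frac2\pi\arctan(ct)\Big)^2+p(t)\,.
\end{equation}
They identified tipping with a nonautonomous saddle-node bifurcation, and found
numerically a quasiperiodic $p$ with three critical rates. They asked about
the role of the shape of $\arctan$, pointing to its convexity properties. They
also proposed to consider all the time translates of $p$ at once, in the spirit
of the partial tipping of Alkhayuon and Ashwin \cite{alas}. The theory has
since been extended to general transitions and to scalar concave equations in
\cite{lno1,lno2}, where partial and total tipping are described and sufficient
criteria for tracking and tipping are given. As far as we know, it has remained
open whether a single rate separates the safe transitions from the unsafe ones,
even for \eqref{1.lnor}.

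We answer this question for the systems
\begin{equation}\label{1.ecu}
 y'=f\big(t,y,\G(c(t-s))\big)\,,\qquad y\in\R^n,
\end{equation}
where $f(t,y,\gamma)$ is quasimonotone and coercive in $y$, and concave in
$(y,\gamma)$. This class contains \eqref{1.lnor}, matrix Riccati equations, and
concave cooperative systems. No recurrence in $t$ is required. The continuous
function $\G$ goes from $0$ at $-\infty$ to $1$ at $+\infty$, $c>0$ is the
\emph{rate}, and $s\in\R$ is the \emph{phase}, that is, the timing of the
transition with respect to the environment. Since this timing is seldom known,
a rate can be regarded as safe only if the system tracks for every phase. If
$f$ does not depend on $t$, the phase plays no role and we recover the
classical problem.

The answer involves a notion from probability theory. A random variable $X$ is
\emph{self-decomposable} if, for each $b\in(0,1)$, it has the law of $bX+Y_b$
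for some $Y_b$ independent of $X$. Assuming that the past and future systems
have attractive hyperbolic solutions, we prove these facts.
\begin{itemize}[leftmargin=*]
\item If $\G$ is the distribution function of a self-decomposable variable,
then there is $c_*\in(0,\infty]$ such that \eqref{1.ecu} tracks for every phase
if $c<c_*$, and tips for a nonempty open set of phases if $c>c_*$. Moreover,
$c_*$ is finite if and only if an instantaneous switch can cause tipping. This
applies to $\arctan$, $\tanh$, the error function and exponential relaxation.
\item No other $\G$ has this property. It already fails for an equation
$y'=-(y-\G(c(t-s)))^2+p(t)$ given by a trigonometric polynomial $p$, and for an
autonomous quadratic cooperative system. All ramps of finite duration fail, and
so do some analytic ramps with the symmetry and the convexity properties of
$\arctan$.
\item More generally, one transition is at least as safe as another one for all
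these systems if and only if it is an average of time translates of the other
one.
\item The notion of safety cannot be changed: for every nondecreasing $\G$,
tipping for all the phases may cease when the rate increases, and so may
tipping for a given phase.
\item Self-decomposability also yields a single transition from survival to
extinction in two classes of bistable models of a moving habitat. This provides
conditions of the kind requested in \cite{bfhjw}, although they do not cover
the cubic model simulated there.
\end{itemize}

The proofs do not compare the equations for two rates pointwise, which is
impossible already for \eqref{1.lnor}. Instead, we use that the safe
transitions form a convex and translation invariant set. Self-decomposability
means precisely that a slower copy of $\G$ is an average of translates of a
faster one.

The contents are distributed as follows. Section~\ref{2.sec} deals with
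averages of transitions, and involves no dynamics. Section~\ref{3.sec} extends
to systems the bifurcation value of \cite{lnor}, whose sign decides between
tracking and tipping. The main results are stated and proved in
Section~\ref{4.sec}, except for two constructions which are postponed to
Appendix~\ref{A.sec}. Section~\ref{5.sec} concerns moving habitats.

Several ideas come from elsewhere. Section~\ref{3.sec} adapts arguments of
\cite{lnor,lno1,lno2}, among them the use of convex combinations as lower
solutions, and of the theory of monotone concave systems \cite{smit,nuos}. Our
comparison of transitions is a dynamical analogue of Blackwell's comparison of
statistical experiments \cite{blac}, which for location experiments also leads
to convolutions (see Stone \cite{ston} and Lehmann \cite{lehm}).
Section~\ref{5.sec} uses the propagation of log-concavity in the manner of
Brascamp and Lieb \cite{brli} and of Korevaar \cite{kore}.

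\section{Some notions on transitions and self-decomposable laws}\label{2.sec}
The supremum norm is denoted by $\n{\cdot}$, and $H$ is the indicator function
of $(0,\infty)$. A \emph{transition} is a continuous map $\T\colon\R\to\R$ with
limits $0$ at $-\infty$ and $1$ at $+\infty$. It need not be monotone or
smooth. The set $\mT$ of transitions is a translate of the Banach space
$C_0(\R)$ of continuous functions vanishing at infinity. For $c>0$ and
$s\in\R$, the transitions
\[
 \T^s(t):=\T(t-s)\,,\qquad \T_c(t):=\T(ct)\,,\qquad \T_c^s(t):=\T(c(t-s))
\]
depend continuously on $(c,s)$. If $\rho$ is a finite measure, we write
$(\T*\rho)(t):=\int\T^s(t)\,\rmd\rho(s)$. When $\rho$ is a probability measure,
$\T*\rho$ belongs to $\mT$, and we call it an \emph{average} of $\T$. Finally,
$\pa{\phi}{\T}:=-\int\phi'(t)\,\T(t)\,\rmd t$ for $\phi\in C_c^\infty(\R)$.

\begin{defi}
A transition $\G$ is \emph{self-decomposable} if it is the distribution
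function of a random variable $X$ which, for each $b\in(0,1)$, has the same law
as $bX+Y_b$ for some $Y_b$ independent of $X$.
\end{defi}

We need three classical facts \cite[Proposition~15.5, Lemma~7.5 and
Corollary~24.4]{sato}: in this situation the laws of $X$ and $Y_b$ are
infinitely divisible; the characteristic function of an infinitely divisible
law has no zeros; and such a law has unbounded support unless it is a point
mass.

\begin{notas}\label{2.notas}
(a) If $\chi$ is the characteristic function of $X$, the definition requires
$\chi(\omega)/\chi(b\omega)$ to be a characteristic function. This is clear for
the Gaussian law, and for the Cauchy law, which corresponds to
$\G(t)=1/2+(1/\pi)\arctan t$. For $\G(t)=\max(0,1-e^{-t})$, the quotient is
$b+(1-b)/(1-i\omega)$. For $\G(t)=(1+\tanh t)/2$, we have
$\chi(\omega)=\prod_{k\ge1}(1+\omega^2/(4k^2))^{-1}$, and the quotient is the
product of the characteristic functions $b^2+(1-b^2)/(1+\omega^2/(4k^2))$.
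Hence these four transitions are self-decomposable.

(b) A transition which is constant on two half-lines is not self-decomposable,
since $X$ would be bounded. Neither is the distribution function $\G$ of the
sum of a centered Gaussian variable and an independent uniform variable on
$[-1,1]$, since $\chi(\pi)=0$. In this example $\G-1/2$ is analytic, odd,
increasing, and strictly concave on $(0,\infty)$, just like $\arctan$.
\end{notas}

\begin{prop}\label{2.propsd}
A transition $\G$ is self-decomposable if and only if $\G_{c_1}$ is an average
of $\G_{c_2}$ whenever $0<c_1<c_2$. In this case, $\G_{c_1}=\G_{c_2}*\rho$ for
a probability measure $\rho$ with unbounded support.
\end{prop}
\begin{proof}
Let $\G$ be self-decomposable, and let $b=c_1/c_2$. The distribution function
of $X/c$ is $\G_c$, and $X/c_1$ has the law of $X/c_2+Y_b/c_1$. So we can take
the law of $Y_b/c_1$ as $\rho$. If it were a point mass, then
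$|\chi(\omega)|=|\chi(b^k\omega)|\to1$ as $k\to\infty$, and $X$ would be
constant, against the continuity of $\G$. Thus, its support is unbounded.

Conversely, assume that $\G=\G_c*\rho_c$ for every $c>1$. It suffices to check
that $\G$ is nondecreasing, since then these equalities are the definition. If
$0\le\phi\in C_c^\infty(\R)$, then
\[
 \pa{\phi}{\G_c^s}-\phi(s)=-\int\phi'(t+s)\,(\G(ct)-H(t))\,\rmd t
\]
tends to $0$ as $c\to\infty$, uniformly in $s$. Hence
$\pa{\phi}{\G}=\lim_{c\to\infty}\int\phi\,\rmd\rho_c\ge0$, as required.
\end{proof}

The next result shows that the failure to be an average is detected by a single
nonnegative test function.

\begin{prop}\label{2.propsep}
If $\T_1\in\mT$ is not an average of $\T_2\in\mT$, then there exists
$\phi\in C_c^\infty(\R)$ with $\phi\ge0$ such that
$\pa{\phi}{\T_1}>\sup_{s\in\R}\pa{\phi}{\T_2^s}\ge0$.
\end{prop}
\begin{proof}
Let $\mM$ be the set of positive measures on $\R$ of mass at most $1$, which is
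convex and weak$^*$ compact in the dual of $C_0(\R)$. The function
$s\mapsto\pa{\phi}{\T_2^s}$ belongs to $C_0(\R)$. So its supremum is
nonnegative, and it is the maximum on $\mM$ of the continuous map
$\rho\mapsto\pa{\phi}{\T_2*\rho}$. If the statement is false, then the closed
set
\[
 \mM_\phi:=\{\rho\in\mM\,|\;\pa{\phi}{\T_2*\rho-\T_1}\ge0\}
\]
is nonempty for every $\phi\ge0$.

Assume that $\mM_{\phi_1}\cap\dots\cap\mM_{\phi_k}$ is empty. Then the vectors
$(\pa{\phi_j}{\T_2*\rho-\T_1})_{j}$, for $\rho\in\mM$, form a compact convex
set which does not meet $[0,\infty)^k$. Strict separation provides
$\alpha_1,\dots,\alpha_k\ge0$ such that $\mM_\phi$ is empty for
$\phi=\sum_j\alpha_j\phi_j$, which is impossible. By compactness, some $\rho$
belongs to all the sets $\mM_\phi$. Then $\T_2*\rho-\T_1$ is nondecreasing,
with limits $0$ at $-\infty$ and $\rho(\R)-1\le0$ at $+\infty$. Hence it
vanishes and $\rho(\R)=1$, against the hypothesis.
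\end{proof}

We will apply the following theorem to a bifurcation value.

\begin{teor}\label{2.teor}
Let $\Lb\colon\mT\to\R$ be convex and bounded from above on bounded sets, with
$\Lb(\T^s)=\Lb(\T)$ for all $\T$ and $s$.
\begin{itemize}
\item[\rm(i)] $\Lb(\T*\rho)\le\Lb(\T)$ for any probability measure $\rho$. If
equality holds and $\rho$ has unbounded support, then $\Lb(\T)=\inf\Lb$.
\item[\rm(ii)] If $\G$ is self-decomposable, then $c\mapsto\Lb(\G_c)$ is
continuous and nondecreasing, tends to $\inf\Lb$ as $c\to0^+$, and is strictly
increasing on the set where it is greater than $\inf\Lb$.
\end{itemize}
\end{teor}
\begin{proof}
Recall that a convex function on a Banach space which is bounded from above on
bounded sets is Lipschitz on bounded sets, and has a subgradient at each point.

(i) Let $\bar\T:=\T*\rho$. A subgradient at $\bar\T$ is a finite signed measure
$\nu$ on $\R$, and
\begin{equation}\label{2.sub}
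 \Lb(\Xi)=\Lb(\Xi^s)\ge\Lb(\bar\T)+\int(\Xi^s-\bar\T)\,\rmd\nu
 \qquad\text{for $\Xi\in\mT$ and $s\in\R$}\,.
\end{equation}
The continuous function $\psi(s):=\int(\T^s-\bar\T)\,\rmd\nu$ satisfies
$\int\psi\,\rmd\rho=0$ by Fubini's theorem, and $\psi\le\Lb(\T)-\Lb(\bar\T)$ by
\eqref{2.sub}. This proves the inequality. In the case of equality, $\psi\le0$,
and so $\psi$ vanishes on the support of $\rho$. Let us take $(s_k)$ in this
support with $|s_k|\to\infty$. For any $\Xi\in\mT$, \eqref{2.sub} yields
\[
 \Lb(\Xi)\ge\Lb(\bar\T)+\int(\Xi^{s_k}-\T^{s_k})\,\rmd\nu\,.
\]
The integral tends to $0$, since $\Xi-\T\in C_0(\R)$. Hence
$\Lb(\T)=\Lb(\bar\T)=\inf\Lb$.

(ii) After (i) and Proposition~\ref{2.propsd}, only the limit requires a proof.
Let $\mu_c$ be the probability measure with distribution function $\G_c$, so
that $\G_c=H*\mu_c$. For $\Xi\in\mT$ and $R>0$,
\[
 \n{\Xi*\mu_c-\G_c}\le\sup_{|t|\ge R}|\Xi(t)-H(t)|
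 +\n{\Xi-H}\,\sup_{t\in\R}\big(\G(t+cR)-\G(t-cR)\big)\,.
\]
Since $\G$ is uniformly continuous, the left-hand side tends to $0$ as
$c\to0^+$. The Lipschitz property and (i) show that
$\limsup_{c\to0^+}\Lb(\G_c)\le\Lb(\Xi)$.
\end{proof}

\section{The dynamics of the concave monotone system $x'=h(t,x)$}\label{3.sec}
This section extends to higher dimension the parts of \cite[Sections~3
and~4]{lnor} that we need. The repeller, which is central in the scalar theory,
is not used.

\subsection{Order, comparison, and the upper bounded solution}
We fix a compact set $\mE$ of linear forms on $\R^n$ which separates points,
and a vector $\uno$ with $\xi(\uno)=1$ for all $\xi\in\mE$. We write $x\le y$
if $\xi(x)\le\xi(y)$ for all $\xi\in\mE$, and use the norm
$|x|:=\max_{\xi\in\mE}|\xi(x)|$. Thus, $|x|\le l$ means that
$-l\uno\le x\le l\uno$. The coordinate forms provide the componentwise order.
On the space of symmetric matrices, the forms $X\mapsto z^TXz$, for unit
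vectors $z$, provide the usual order, and $\uno$ is the identity matrix.

A map $h\colon\R\times\R^n\to\R^n$ is \emph{admissible} if, for $t\in\R$ and
$\xi\in\mE$,
\begin{itemize}
\item[\bf h1] $h$ and $D_xh$ are bounded and uniformly continuous on
$\R\times\mathcal K$ for each compact set $\mathcal K$;
\item[\bf h2] $\xi(h(t,x))\le\xi(h(t,y))$ if $x\le y$ and $\xi(x)=\xi(y)$;
\item[\bf h3] $x\mapsto\xi(h(t,x))$ is concave;
\item[\bf h4] $\xi(h(t,x))\le-\delta|x|^2$ if $|\xi(x)|=|x|\ge m$, where
$m,\delta>0$ are constants.
\end{itemize}
The quasimonotonicity condition {\bf h2} is void if $n=1$, and it means that
the system is cooperative if the order is the componentwise one. For an
admissible $h$, we consider
\begin{equation}\label{3.ecu}
 x'=h(t,x)\,,
\end{equation}
and denote by $x(t,s,x_0)$ the solution with value $x_0$ at time $s$. A
\emph{lower solution} is a locally Lipschitz map $b$ with $b'\le h(t,b)$ almost
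everywhere, and it is \emph{strict} if $b'\le h(t,b)-\ep\uno$ for a constant
$\ep>0$. \emph{Upper solutions} satisfy the opposite inequality. Unless an
interval is specified, \emph{bounded} means defined and bounded on $\R$.

If $b$ is a lower solution, $z$ is an upper solution, and $b(s)\le z(s)$, then
$b(t)\le z(t)$ for $t\ge s$. Indeed, let $d:=\max_{\xi\in\mE}\xi(b-z)$. At
almost every $t$ with $d(t)>0$, and for a maximizing $\xi$, condition {\bf h2}
gives
\[
 d'=\xi(b'-z')\le\xi\big(h(t,z+d\uno)-h(t,z)\big)\le Ld\,,
\]
where $L$ is a local Lipschitz constant, and Gronwall's lemma applies.

Let $x$ be a bounded solution, and let $U(t,s)$ be the evolution operator of
$z'=D_xh(t,x(t))\,z$. This linear system inherits {\bf h2}, so that the
comparison principle holds for it, also with an inhomogeneous term. In
particular, $U(t,s)$ preserves the order and $|U(t,s)|=|U(t,s)\uno|$ for
$t\ge s$. The solution $x$ is \emph{attractive hyperbolic} if there are
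$k,\beta>0$ such that $|U(t,s)|\le k\,e^{-\beta(t-s)}$ for $t\ge s$.

\begin{teor}\label{3.teora}
Let $h$ be admissible.
\begin{itemize}
\item[\rm(i)] If $x_0\le m\uno$, then either $x(t,s,x_0)$ blows up at a finite
time greater than $s$, or $|x(t,s,x_0)|\le m$ for all $t\ge s$.
\item[\rm(ii)] Assume that some lower solution is bounded on a negative
half-line. Then there is a maximal solution $a\le m\uno$ such that, whenever a
lower solution $b$ is bounded on $(-\infty,T]$, $a$ is defined on that interval
and $b\le a$ there.
\item[\rm(iii)] There exists a bounded lower solution if and only if $a$ exists
and is globally defined. In this case, $a$ is the largest bounded solution, and
any bounded solution has norm at most $m$.
\end{itemize}
\end{teor}
\begin{proof}
By {\bf h4}, $l(t)\uno$ is an upper solution if $l\ge m$ and
$l'\ge-\delta m^2$.

(i) The solution remains below $m\uno$. Hence
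$\mu(t):=\min_{\xi\in\mE}\xi(x(t,s,x_0))$ satisfies $\mu'\le-\delta\mu^2$ at
almost every time with $\mu<-m$. So, if $\mu$ takes a value less than $-m$,
then it reaches $-\infty$ in finite time.

(ii) Comparing $b$ with $\max(m,\n{b}-\delta m^2(t-s))\uno$ and letting
$s\to-\infty$, we get $b\le m\uno$. Therefore
$b(t)\le x(t,s,m\uno)\le m\uno$ for $s\le t\le T$, and $x(t,s,m\uno)$ decreases
as $s$ decreases. Its limit $a(t)$ solves \eqref{3.ecu} and does not depend on
$b$.

(iii) This follows from (i) and (ii).
\end{proof}

\subsection{The bifurcation value}
We define
\[
 \lb^*(h):=\inf\{\lb\in\R\,|\;x'=h(t,x)+\lb\uno
 \text{ has a bounded lower solution}\}\,.
\]

\begin{teor}\label{3.teorlb}
Let $h$ be admissible.
\begin{itemize}
\item[\rm(i)] $-\infty<\lb^*(h)\le\n{h(\cdot,0)}$, and $x'=h(t,x)+\lb\uno$ has
a bounded solution if and only if $\lb\ge\lb^*(h)$.
\item[\rm(ii)] The system \eqref{3.ecu} has an attractive hyperbolic solution
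if and only if $\lb^*(h)<0$. In this case, $a$ is attractive hyperbolic, and it
is a uniform limit of bounded strict lower solutions.
\end{itemize}
\end{teor}
\begin{proof}
(i) The maps $h+\lb\uno$ are admissible, with common constants $m$ and $\delta$
for $\lb$ in any set bounded from above. The map $b\equiv0$ is a lower solution
for $\lb\ge\n{h(\cdot,0)}$. If $-\lb$ is large, then $h+\lb\uno\le-\uno$ for
$|x|\le m$, and Theorem~\ref{3.teora}(iii) precludes bounded lower solutions.
The same result provides solutions of norm at most $m$ for $\lb$ slightly
greater than $\lb^*(h)$, and the Arzel\`a--Ascoli theorem gives one for
$\lb=\lb^*(h)$. It is a lower solution for any greater $\lb$.

(ii) If $\lb^*(h)<0$, there is a bounded $b\le a$ with $b'\le h(t,b)-\ep\uno$.
After subtracting a small multiple of $\uno$ from $b$ and reducing $\ep$, we
can assume that $w:=a-b\ge\eta\uno$ for some $\eta>0$. Let
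$A(t):=D_xh(t,a(t))$ and $\beta:=\ep/\n{w}$. By concavity,
\[
 w'\ge h(t,a)-h(t,b)+\ep\uno\ge A(t)\,w+\beta w\,.
\]
Comparison yields $0\le\eta\,U(t,s)\uno\le U(t,s)\,w(s)\le
e^{-\beta(t-s)}w(t)$ for $t\ge s$, so that $a$ is attractive hyperbolic. In
addition, $(1-\theta)a+\theta b$ is a strict lower solution for
$\theta\in(0,1]$.

Conversely, let $x$ be attractive hyperbolic, and define the bounded map
$w(t):=\int_{-\infty}^tU(t,s)\uno\,\rmd s$. By {\bf h1},
$(x-\eta w)'=h(t,x-\eta w)-\eta\uno+o(\eta)$ as $\eta\to0^+$, uniformly in $t$.
So $x-\eta w$ is a strict lower solution for small $\eta$, and $\lb^*(h)<0$.
\end{proof}

\begin{teor}\label{3.teorcasos}
Let $h$, $h^-$ and $h^+$ be admissible, with $\lb^*(h^\pm)<0$. Assume that
$h-h^\pm$ and $D_x(h-h^\pm)$ tend to $0$ as $t\to\pm\infty$, uniformly for $x$
in compact sets. Let $\wit a^\pm$ be the largest bounded solution of
$x'=h^\pm(t,x)$. Then the solution $a$ of \eqref{3.ecu} exists,
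$\lim_{t\to-\infty}|a(t)-\wit a^-(t)|=0$, and
\begin{itemize}
\item[\rm(i)] $\lb^*(h)<0$ if and only if $a$ is globally defined and
$\lim_{t\to\infty}|a(t)-\wit a^+(t)|=0$;
\item[\rm(ii)] $\lb^*(h)>0$ if and only if $a$ blows up in finite time.
\end{itemize}
\end{teor}
\begin{proof}
We begin with an observation. Let $g$ and $\bar g$ be admissible maps whose
difference tends to $0$ at one end of the time axis, uniformly on compact sets.
Let $\bar x$ be an attractive hyperbolic solution for $\bar g$, and let $x$ be
a solution for $g$ which is bounded near that end. By concavity, $z:=x-\bar x$
satisfies $z'\le D_x\bar g(t,\bar x(t))\,z+o(1)\uno$. Comparison and variation
of constants show that, at that end,
\begin{equation}\label{3.obs}
 x(t)\le\bar x(t)+o(1)\uno\,.
\end{equation}

A bounded strict lower solution for $h^-$ is a lower solution for $h$ on a
negative half-line. By Theorems~\ref{3.teora}(ii) and \ref{3.teorlb}(ii), $a$
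exists and $a\ge\wit a^--o(1)\uno$ as $t\to-\infty$. Together with
\eqref{3.obs}, this proves the first limit.

If $\lb^*(h)<0$, then both $a$ and $\wit a^+$ are attractive hyperbolic, and
two applications of \eqref{3.obs} give the limit in (i). Conversely, if this
limit holds, then $D_xh(t,a(t))-D_xh^\pm(t,\wit a^\pm(t))\to0$ as
$t\to\pm\infty$. By Gronwall's lemma, the exponential estimate defining
hyperbolicity holds for $a$ on a negative and on a positive half-line, and
hence on $\R$. So $\lb^*(h)<0$. Finally, (ii) follows from
Theorems~\ref{3.teora}(iii) and \ref{3.teorlb}(i).
\end{proof}

\section{Rate-induced tipping}\label{4.sec}
For $\T\in\mT$, we consider the system
\begin{equation}\label{4.ecu}
 y'=f(t,y,\T(t))\,,
\end{equation}
which we call \eqref{4.ecu}$_\T$. Once $\G\in\mT$ is fixed,
\eqref{4.ecu}$_{c,s}$ is the system given by $\T=\G_c^s$, that is,
\eqref{1.ecu}.

\begin{hipo}\label{4.hipo}
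The map $f\colon\R\times\R^n\times\R\to\R^n$ has these properties.
\begin{itemize}
\item[\bf f1] $f$ and $D_yf$ are bounded and uniformly continuous on
$\R\times\mathcal K$ for each compact set $\mathcal K\subset\R^{n+1}$.
\item[\bf f2] The maps $f(\cdot,\cdot,\gamma)$ satisfy {\bf h2} and {\bf h4},
with common constants for $\gamma$ in any bounded set.
\item[\bf f3] $(y,\gamma)\mapsto\xi(f(t,y,\gamma))$ is concave for $t\in\R$ and
$\xi\in\mE$.
\item[\bf f4] The past system $y'=f(t,y,0)$ and the future system
$y'=f(t,y,1)$ have attractive hyperbolic solutions.
\end{itemize}
\end{hipo}

For bounded and uniformly continuous coefficients, {\bf f1}--{\bf f3} hold for
the scalar equation $y'=-(y-\alpha\gamma)^2+p(t)$, for the symmetric matrix
equation $Y'=-(Y-\gamma V)^2+P(t)$, and for the system
\[
 y_i'=y_i\,(r_i(t)-y_i)+\sum_{j}d_{ij}(t)(y_j-y_i)
 -(1-\gamma)\,q_i^-(t)-\gamma\,q_i^+(t)\,,\qquad d_{ij}\ge0\,,
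\]
which describes the relocation of a harvest among $n$ connected patches. In the
first example, {\bf f4} is equivalent to the standing hypothesis of
\cite{lnor}.

Let $\wma^-$ and $\wma^+$ be the largest bounded solutions of the past and
future systems. Theorem~\ref{3.teorcasos} applies to \eqref{4.ecu}$_\T$, and
provides a solution $\ma_\T$ which is asymptotic to $\wma^-$ as $t\to-\infty$.
It corresponds to the local pullback attractor of \cite{aspw,lnor}.

\begin{defi}
The system \eqref{4.ecu}$_\T$ is
\begin{itemize}
\item[-] in {\sc Case A} (\emph{tracking}) if $\ma_\T$ is globally defined and
$|\ma_\T(t)-\wma^+(t)|\to0$ as $t\to\infty$,
\item[-] in {\sc Case B} if $\ma_\T$ is globally defined but this limit fails,
and
\item[-] in {\sc Case C} (\emph{tipping}) if $\ma_\T$ blows up in finite time.
\end{itemize}
\end{defi}

Let $\lb_f(\T)$ be the value $\lb^*(h)$ for $h(t,y)=f(t,y,\T(t))$, and let
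\[
 \Lb_f(\T):=\sup_{s\in\R}\lb_f(\T^s)\,.
\]
By Theorem~\ref{3.teorcasos}, {\sc Cases A}, {\sc B} and {\sc C} correspond to
$\lb_f(\T)<0$, $\lb_f(\T)=0$ and $\lb_f(\T)>0$. In particular, for
\eqref{1.lnor} they are those of \cite[Section~4]{lnor}. Note that
$\Lb_f(\T)<0$ ensures tracking for every phase, and that $\Lb_f(\T)>0$ is
equivalent to tipping for some phase.

\subsection{The critical rate: the main results}

\begin{defi}
The map $f$ has a \emph{threshold rate for} $\G$ if there is $c_*\in(0,\infty]$
such that \eqref{4.ecu}$_{c,s}$ is in {\sc Case A} for every $s$ if $c<c_*$,
and in {\sc Case C} for some $s$ if $c>c_*$.
\end{defi}

\begin{teor}\label{4.teormain}
Let us fix $\alpha>0$. For a transition $\G$, the following assertions are
equivalent.
\begin{itemize}
\item[\rm(a)] $\G$ is self-decomposable.
\item[\rm(b)] Every $f$ satisfying Hypothesis~\ref{4.hipo} has a threshold rate
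for $\G$.
\item[\rm(c)] Every $f$ satisfying Hypothesis~\ref{4.hipo} of the form
$-(y-\alpha\gamma)^2+p(t)$, where $p$ is a periodic trigonometric polynomial,
has a threshold rate for $\G$.
\item[\rm(d)] Every $f$ satisfying Hypothesis~\ref{4.hipo} of the form
$F(y-\gamma v)$, where $n\ge1$, $v\in\R^n$, and $F$ is an autonomous
cooperative polynomial vector field of degree two, has a threshold rate for
$\G$.
\end{itemize}
\end{teor}

The next two theorems contain more precise versions of both directions. All the
proofs are given in Subsection~\ref{4.sec2}.

\begin{teor}\label{4.teorc}
Assume that Hypothesis~\ref{4.hipo} holds and that $\G$ is self-decomposable.
Then $c\mapsto\Lb_f(\G_c)$ is continuous and nondecreasing, and it has at most
one zero. Let $c_*$ be this zero, with $c_*:=\infty$ if there is none.
\begin{itemize}
\item[\rm(i)] If $0<c<c_*$, then \eqref{4.ecu}$_{c,s}$ is in {\sc Case A} for
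every $s$.
\item[\rm(ii)] If $c=c_*$, then no phase is in {\sc Case C}. If, in addition,
$f$ is periodic in $t$, then some phase is in {\sc Case B}.
\item[\rm(iii)] If $c>c_*$, then the set of phases in {\sc Case C} is open and
nonempty.
\item[\rm(iv)] $c_*<\infty$ if and only if, for some $s\in\R$, the solution of
the future system with value $\wma^-(s)$ at time $s$ blows up as time
increases.
\end{itemize}
In particular, if $f$ does not depend on $t$, then the system is in {\sc Case
A}, {\sc B} or {\sc C} according to whether $c<c_*$, $c=c_*$ or $c>c_*$.
\end{teor}

The condition in (iv), which does not involve $\G$, is a nonautonomous form of
the instability conditions of \cite{aspw,wixa}.

\begin{teor}\label{4.teorcomp}
Let $\T_1$ and $\T_2$ be transitions.
\begin{itemize}
\item[\rm(i)] If $\T_1$ is an average of $\T_2$, then
$\Lb_f(\T_1)\le\Lb_f(\T_2)$ for every $f$ satisfying Hypothesis~\ref{4.hipo}.
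\item[\rm(ii)] Otherwise, there is $f$ satisfying Hypothesis~\ref{4.hipo} with
$\Lb_f(\T_2)<0<\Lb_f(\T_1)$. It can be taken as in
Theorem~\ref{4.teormain}{\rm(c)} for some $\alpha>0$, and also as in
Theorem~\ref{4.teormain}{\rm(d)}.
\end{itemize}
\end{teor}

\begin{nota}
For the linear ramp $\G(t)=\min(1,\max(0,t))$, $\G_{c_1}$ is an average of
$\G_{c_2}$ if and only if $c_2/c_1$ is an integer. Indeed, the characteristic
function associated to $\G_c$ vanishes exactly at the nonzero multiples of
$2\pi c$, and $\G_c$ is the mean of $k$ translates of $\G_{kc}$. So, the
absence of tipping for all the phases at the rate $c$ guarantees the same at
the rates $c/2,c/3,\dots$, and in general at no other rate.
\end{nota}

For the equation of \cite{lnor}, we obtain the following result.

\begin{coro}\label{4.coro}
Let $p$ be bounded and uniformly continuous, and assume that $x'=-x^2+p(t)$ has
two hyperbolic solutions $\wit r<\wit a$. Then there is $c_*\in(0,\infty]$ such
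that
\[
 y'=-\Big(y-\frac2\pi\arctan(ct)\Big)^2+p(t+s)
\]
tracks for every $s$ if $c<c_*$, and tips for some $s$ if $c>c_*$. In addition,
$c_*<\infty$ if and only if $\inf_{t\in\R}(\wit a(t)-\wit r(t))<2$.
\end{coro}

The last statement shows that there is no analogue of Theorem~\ref{4.teorc} for
total tipping, nor for a fixed phase.

\begin{prop}\label{4.proptotal}
Let $\G\in\mT$ be nondecreasing, and let $\alpha>0$. There exist $f$ as in
Theorem~\ref{4.teormain}{\rm(c)} and $0<c_1<c_2$ such that
\eqref{4.ecu}$_{c_1,s}$ is in {\sc Case C} for every $s$, and
\eqref{4.ecu}$_{c,0}$ is in {\sc Case A} for every $c\ge c_2$.
\end{prop}

\subsection{Proofs of the main results}\label{4.sec2}
We first check that Theorem~\ref{2.teor} applies.

\begin{prop}\label{4.propconv}
Under Hypothesis~\ref{4.hipo}, the maps $\lb_f,\Lb_f\colon\mT\to\R$ are convex,
bounded from above on bounded sets, and continuous. In addition, $\Lb_f$ is
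translation invariant, and $\inf\Lb_f<0$.
\end{prop}
\begin{proof}
The upper bound follows from Theorem~\ref{3.teorlb}(i) and {\bf f1}. For
$i=1,2$, let $b_i$ be a bounded solution of
$y'=f(t,y,\T_i(t))+\lb_f(\T_i)\uno$. For $\theta\in[0,1]$, let
$b:=\theta b_1+(1-\theta)b_2$ and $\T:=\theta\T_1+(1-\theta)\T_2$. By {\bf f3},
\[
 b'\le f(t,b,\T(t))+\big(\theta\lb_f(\T_1)+(1-\theta)\lb_f(\T_2)\big)\uno\,.
\]
Hence $\lb_f$ is convex, and so is $\Lb_f$. Continuity follows, and the
invariance is obvious.

By {\bf f4} and Theorem~\ref{3.teorlb}(ii), the past and future systems have
bounded strict lower solutions $b^-$ and $b^+$, with a common constant $\ep$.
We take a $C^1$ transition $\T$ with values in $[0,1]$ and
$\n{\T'}\,\n{b^+-b^-}\le\ep/2$. Then $b:=(1-\T^s)b^-+\T^sb^+$ satisfies
\[
 b'\le(1-\T^s)f(t,b^-,0)+\T^sf(t,b^+,1)-\frac\ep2\uno
 \le f(t,b,\T^s(t))-\frac\ep2\uno
\]
for any $s$, so that $\Lb_f(\T)\le-\ep/2$.
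\end{proof}

\begin{proof}[Proof of Theorem \ref{4.teorc}]
By Proposition~\ref{4.propconv} and Theorem~\ref{2.teor}(ii), the map
$c\mapsto\Lb_f(\G_c)$ is continuous, nondecreasing, negative for small $c$, and
strictly increasing where it is nonnegative. So it is negative on $(0,c_*)$ and
positive on $(c_*,\infty)$. The map $s\mapsto\lb_f(\G_c^s)$ is continuous. It is
periodic if $f$ is periodic in $t$, and constant if $f$ does not depend on $t$.
This proves everything except (iv).

Let $m$ be valid in {\bf h4} for all $\gamma\in[0,1]$. Let $y_s$ coincide with
$\wma^-$ on $(-\infty,s]$ and solve the future system from time $s$ on, so that
$y_s'=f(t,y_s,H(t-s))$ for $t\ne s$. Assume that no $y_s$ blows up. Then
$y_s(t)$ is continuous in $(s,t)$, and $\n{y_s}\le m$ by
Theorem~\ref{3.teora}. Given a nondecreasing $\T\in\mT$, we define
$b(t):=\int y_s(t)\,\rmd\T(s)$. Since $\int H(t-s)\,\rmd\T(s)=\T(t)$, Fubini's
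theorem and Jensen's inequality give
\[
 b'(t)=\int f(t,y_s(t),H(t-s))\,\rmd\T(s)\le f(t,b(t),\T(t))
\]
almost everywhere. Hence $\Lb_f(\G_c)\le0$ for all $c$, and $c_*=\infty$.

Conversely, let $c_*=\infty$, and let us fix $s$. For every $c$, the system
\eqref{4.ecu}$_{c,s}$ has a solution of norm at most $m$. Along a sequence
$c\to\infty$, these solutions converge locally uniformly to a bounded map $y$
which solves the past system on $(-\infty,s]$ and the future system on
$[s,\infty)$. Theorem~\ref{3.teora}(ii) gives $y(s)\le\wma^-(s)$. Therefore
$y\le y_s\le m\uno$ from time $s$ on, and $y_s$ does not blow up.
\end{proof}

For the converse direction, we need systems which tip, up to a small error,
exactly when a prescribed linear functional of the transition exceeds a given
level. They are provided by the next two propositions, proved in
Appendix~\ref{A.sec}.

A \emph{window} is a $T$-periodic $C^2$ function $\phi_0$, for some $T>0$,
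which vanishes at $0$, is positive on $(0,T)$, is monotone on $[0,\tau]$ and on
$[T-\tau,T]$ for some $\tau>0$, and satisfies $\int_0^T\phi_0=1$. Given a
window, we define
\[
 M(\T):=\sup_{k\in\Z}\Big(-\int_{kT}^{(k+1)T}\phi_0'(t)\,\T(t)\,\rmd t\Big)
 \qquad\text{for $\T\in\mT$}\,.
\]
The integrals tend to $0$ as $|k|\to\infty$. So $M(\T)\ge0$, and the supremum
is attained if it is positive.

\begin{prop}\label{4.propper}
Let us fix a window, $N\ge1$, and $0\le\kappa_1<\kappa_2$. There exist
$\ep,\sigma>0$ and a $T$-periodic trigonometric polynomial $p$ such that
$f(t,y,\gamma):=-(y-\ep\gamma)^2+p(t)$ satisfies Hypothesis~\ref{4.hipo} and,
for $\T\in\mT$ with $\n{\T}\le N$,
\[
 \lb_f(\T)\le-\sigma\;\text{ if }M(\T)\le\kappa_1\,,\qquad
 \lb_f(\T)\ge\sigma\;\text{ if }M(\T)\ge\kappa_2\,.
\]
\end{prop}

\begin{prop}\label{4.propaut}
Let $\T_1,\T_2\in\mT$ and $\phi\in C_c^\infty(\R)$ satisfy
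\begin{equation}\label{4.sep}
 \sup_{s\in\R}\pa{\phi}{\T_1^s}>\sup_{s\in\R}\pa{\phi}{\T_2^s}\,.
\end{equation}
Then there is $f$ as in Theorem~\ref{4.teormain}{\rm(d)} with
$\lb_f(\T_2)<0<\lb_f(\T_1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{4.teorcomp}]
Assertion (i) follows from Proposition~\ref{4.propconv} and
Theorem~\ref{2.teor}(i). In the situation of (ii), Proposition~\ref{2.propsep}
provides $\phi\ge0$ satisfying \eqref{4.sep}. Proposition~\ref{4.propaut} gives
the autonomous example, for which $\Lb_f=\lb_f$.

Inequality \eqref{4.sep} is not affected by translating $\phi$, so we assume
that its support lies in an interval $(0,T)$. Let $\phi_0$ be the window which
is proportional on $[0,T]$ to $\phi(t)+\theta\sin^2(\pi t/T)$. If $\theta>0$ is
small, then
\[
 \kappa_1:=\sup_{s\in\R}M(\T_2^s)<\sup_{s\in\R}M(\T_1^s)\,.
\]
We take $\kappa_2$ strictly between these two numbers, and apply
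Proposition~\ref{4.propper} with $N=\max(\n{\T_1},\n{\T_2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.teormain}]
Theorem~\ref{4.teorc} shows that (a) implies (b), which in turn implies (c) and
(d). If (a) fails, Proposition~\ref{2.propsd} provides $c_1<c_2$ such that
$\G_{c_1}$ is not an average of $\G_{c_2}$. For the two maps $f$ of
Theorem~\ref{4.teorcomp}(ii), some phase tips at the rate $c_1$ and all the
phases track at the rate $c_2$. This precludes a threshold rate. So (d) fails,
and (c) fails with some $\ep>0$ in place of $\alpha$.

Now let $k:=\alpha/\ep$. The map $y$ solves $y'=-(y-\ep\,\G_c^s(t))^2+p(t)$ if
and only if $z(t):=k\,y(kt)$ solves
\begin{equation}\label{4.escala}
 z'=-\big(z-\alpha\,\G_{kc}^{s/k}(t)\big)^2+k^2p(kt)\,.
\end{equation}
This change of variables preserves Hypothesis~\ref{4.hipo} and the three cases.
Hence (c) fails for the given $\alpha$.
\end{proof}

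\begin{proof}[Proof of Corollary \ref{4.coro}]
After a time translation, we apply Theorem~\ref{4.teorc} to
$f(t,y,\gamma)=-(y+1-2\gamma)^2+p(t)$ and $\G(t)=1/2+(1/\pi)\arctan t$: see
Remark~\ref{2.notas}(a). By \cite[Theorem~3.1 and Corollary~3.7]{lnor},
$\wma^-=\wit a-1$, and a solution of the future equation blows up as time
increases if and only if it lies strictly below $\wit r+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{4.proptotal}]
We take $\phi_0(t)=2\sin^2(\pi t)$ and $T=1$. For a nondecreasing $\T$, we have
$M(\T)=\sup_k\int_k^{k+1}\phi_0\,\rmd\T$, which is positive because $\rmd\T$
has no atoms. So the continuous and periodic map $s\mapsto M(\G^s)$ has a
minimum $\kappa_2>0$. On the other hand,
$M(\G_c)\le\int\phi_0\,\rmd\G_c\to\phi_0(0)=0$ as $c\to\infty$. We apply
Proposition~\ref{4.propper} with $N=1$ and $\kappa_1=\kappa_2/2$, and rescale
as in \eqref{4.escala}.
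\end{proof}

\section{The critical rate for a moving habitat}\label{5.sec}
In this section, $u(t,x)\ge0$ is the density at $x\in\R^d$ of a population
whose habitat is displaced by $\T(t)\,v$, where $v\in\R^d$ is fixed. All the
transitions take values in $[0,1]$, $|\cdot|$ is the Euclidean norm, and
$u(t):=u(t,\cdot)$. We consider the reaction-diffusion equation
\begin{equation}\label{5.rd}
 \partial_tu=\Delta u+u\,g\big(t,x-\T(t)\,v,\log u\big)\,,\qquad t\in\R\,,
\end{equation}
whose reaction term is $0$ for $u=0$. We also consider the integrodifference
equation
\begin{equation}\label{5.id}
 u(t+1,x)=\int_{\R^d}k_t(x-z)\,Q_t(z-\T(t)\,v)\,G_t(u(t,z))\,\rmd z\,,
 \qquad t\in\Z\,,
\end{equation}
of the type introduced by Zhou and Kot \cite{zhko}.

\begin{hipo}\label{5.hipo}
In the case of \eqref{5.rd}: the map $g(t,x,w)$ is $C^1$, and concave in
$(x,w)$; $g\le K$ and $\partial_wg\le K$ for some $K>0$; and $g\to-\infty$ as
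$|x|+|w|\to\infty$, uniformly in $t$.

In the case of \eqref{5.id}: each $k_t$ is a log-concave probability density;
each $Q_t\colon\R^d\to[0,1]$ is log-concave and integrable; and there are
$K,\delta>0$ such that each $G_t\colon[0,\infty)\to[0,K]$ is continuous and
nondecreasing, with $G_t(\sqrt{u_1u_2})^2\ge G_t(u_1)\,G_t(u_2)$ for
$u_1,u_2\ge0$, and $G_t(u)\le u/2$ for $u\le\delta$.
\end{hipo}

An example for \eqref{5.rd} is
$\partial_tu=\Delta u+u\,(p(t)-|x-\T(t)\,v|^2+\log u-u)$, with $p$ bounded and
$C^1$. For \eqref{5.id}, the hypothesis admits a Gaussian or Laplace kernel,
the indicator function of a bounded convex habitat, and the sigmoid growth law
$G(u)=Ku^2/(1+u^2)$. These models have a strong Allee effect and are not
concave in $u$, so that Section~\ref{4.sec} does not apply to them.

\begin{prop}\label{5.prop}
Assume that Hypothesis~\ref{5.hipo} holds. There exist $\delta>0$ and a bounded
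log-concave function $\bar u$, both independent of $\T$, such that the solution
$u_\T(t;t_0)$ with value $\bar u$ at time $t_0$ has these properties.
\begin{itemize}
\item[\rm(i)] For $t>t_0$, the map $\T\mapsto\n{u_\T(t;t_0)}$ is upper
semicontinuous.
\item[\rm(ii)] As $t_0\to-\infty$, $u_\T(t;t_0)$ decreases to a limit
$\ma_\T(t)$, uniformly in $x$; and $\ma_\T$ is the largest bounded solution
defined for all times.
\item[\rm(iii)] Either $\n{\ma_\T(t)}\ge\delta$ for all $t$ {\rm(}survival{\rm)},
or $\lim_{t\to\infty}\n{\ma_\T(t)}=0$ {\rm(}extinction{\rm)}.
\end{itemize}
\end{prop}
\begin{proof}
Let $F(t,x,u)$ be the reaction term of \eqref{5.rd}. For bounded $(t,x)$ and
$w$ bounded from above, the hypothesis gives $|g|\le C(1+|w|)$, and by
concavity a bound of the same type holds for $\nabla_{x,w}\,g$. So $F$ is
continuous, and locally H\"older continuous in $(x,u)$, for $u\ge0$. Since
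$\partial_uF\le2K$, the comparison principle holds for bounded lower and upper
solutions.

We take $R$ such that $g(t,x-\gamma v,w)\le-1$ if $\gamma\in[0,1]$ and
$|x|+|w|\ge R$, and define
\[
 \delta:=e^{-R}\,,\qquad \bar u(x):=\exp\big(R+1-\sqrt{1+|x|^2}\,\big)\,.
\]
Then $\Delta\bar u\le\bar u$, and $F\le-u$ if $u\ge\bar u(x)$ or $u\le\delta$.
Hence $\delta e^{-(t-t_0)}$ and $\bar u+\sigma e^{-(t-t_0)}$, for $\sigma\ge0$,
are upper solutions for $t\ge t_0$.

All this remains true if $g$ is replaced by $\max(g,-j)$ for an integer
$j\ge1$, with local bounds independent of $j$. The truncated reaction terms are
globally Lipschitz in $(x,u)$ on compact time intervals. So the corresponding
solutions $u_j$ with initial value $\bar u$ exist, satisfy
$0\le u_{j+1}\le u_j\le\bar u$, and depend continuously on $\T$ in the supremum
norm. By the standard local parabolic estimates \cite{frie}, their limit is a
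classical solution $u_\T(t;t_0)$ of \eqref{5.rd}, continuous up to $t=t_0$.
Since $\bar u$ vanishes at infinity, Dini's theorem gives
$\n{u_\T(t;t_0)}=\inf_j\n{u_j(t)}$, which proves (i).

By comparison, $u_\T(t;t_0)$ decreases as $t_0$ decreases. As before, the limit
is a solution and the convergence is uniform in $x$. The upper solutions
$\bar u+\sigma e^{-(t-t_0)}$ show that any bounded solution defined for all
times lies below $\bar u$, and hence below $\ma_\T$. This proves (ii), and the
upper solutions $\delta e^{-(t-t_0)}$ prove (iii).

For \eqref{5.id}, we take $\bar u\equiv K$ and the constant $\delta$ of the
hypothesis. A log-concave density is bounded. So the right-hand side is a
convolution of two functions of $L^1\cap L^\infty$, and hence it is continuous
and vanishes at infinity. It is also bounded by $K$. The continuity of
translations in $L^1$ and induction on $t$ show that $u_\T(t;t_0)$ depends
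continuously on $\T$. Assertion (ii) follows from monotonicity, dominated
convergence and Dini's theorem, and (iii) from the bound $G_t(u)\le u/2$.
\end{proof}

\begin{teor}\label{5.teor}
Assume that Hypothesis~\ref{5.hipo} holds and that $\G$ is self-decomposable.
Then there is $c_*\in[0,\infty]$ such that the population survives for
$\T=\G_c^s$ and every $s$ if $0<c\le c_*$, and becomes extinct for some $s$ if
$c>c_*$. In the case of \eqref{5.rd} with $g$ independent of $t$, it becomes
extinct for every $s$ if $c>c_*$.
\end{teor}
\begin{proof}
Let $\T=(\T_1+\T_2)/2$, and let $u$, $u_1$ and $u_2$ be the solutions for $\T$,
$\T_1$ and $\T_2$ with value $\bar u$ at time $t_0$. We claim that
\begin{equation}\label{5.pl}
 u\Big(t,\frac{x_1+x_2}2\Big)\ge W(t,x_1,x_2):=\sqrt{u_1(t,x_1)\,u_2(t,x_2)}
\end{equation}
for $t\ge t_0$ and $x_1,x_2\in\R^d$. This holds for $t=t_0$, since $\bar u$ is
log-concave.

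For \eqref{5.id}, we use the Pr\'ekopa--Leindler inequality (see \cite{brli}):
if three nonnegative integrable functions satisfy
$\psi((z_1+z_2)/2)^2\ge\psi_1(z_1)\,\psi_2(z_2)$ for all $z_1$ and $z_2$, then
$(\int\psi)^2\ge\int\psi_1\int\psi_2$. If \eqref{5.pl} holds at time $t$, then
Hypothesis~\ref{5.hipo} shows, factor by factor, that the integrands defining
$u(t+1,(x_1+x_2)/2)$, $u_1(t+1,x_1)$ and $u_2(t+1,x_2)$ satisfy this condition.
So \eqref{5.pl} holds at time $t+1$.

For \eqref{5.rd}, we write $x:=(x_1+x_2)/2$, and assume for contradiction that
$e^{-(2K+1)t}(W(t,x_1,x_2)-u(t,x))$ takes a positive value on a set
$[t_0,T]\times\R^{2d}$. Since $W^2\le\bar u(x_1)\,\bar u(x_2)$, it attains its
maximum on that set, at a point with $t>t_0$. There $W>u\ge0$, so that the
functions $w_i:=\log u_i$ are defined near $(t,x_i)$ and satisfy
\[
 \partial_tw_i=\Delta w_i+|\nabla w_i|^2+g(t,x_i-\T_i(t)\,v,w_i)\,.
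\]
The first order conditions in $x_1$ and $x_2$ give
$W\nabla w_1=\nabla u=W\nabla w_2$. Let $P$ be the common value of
$\nabla w_1$ and $\nabla w_2$. The second order condition for a simultaneous
translation of $x_1$ and $x_2$ gives
\[
 W\Big(\frac{\Delta w_1+\Delta w_2}2+|P|^2\Big)\le\Delta u\,.
\]
From this and the concavity of $g$, we get $\partial_tW\le\Delta u+F(t,x,W)$,
where $F$ is the reaction term for $\T$. Consequently,
\[
 (2K+1)(W-u)\le\partial_tW-\partial_tu\le F(t,x,W)-F(t,x,u)\le2K(W-u)\,,
\]
which is impossible. The claim is proved, and it yields
$\n{u(t)}^2\ge\n{u_1(t)}\,\n{u_2(t)}$.

By Proposition~\ref{5.prop}, the set $\mS$ of transitions for which the
population survives is defined by the inequalities $\n{u_\T(t;t_0)}\ge\delta$
for all $t>t_0$, and it is closed. We have just seen that it contains the
midpoint of any two of its elements. So it is convex.

Assume that $\G_{c_2}^s\in\mS$ for all $s$, and let $c_1<c_2$. By
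Proposition~\ref{2.propsd}, any translate of $\G_{c_1}$ is an average of
$\G_{c_2}$. Hence it is a uniform limit of convex combinations of translates of
$\G_{c_2}$, and it belongs to $\mS$. Thus, the set of rates with survival for
every phase is closed in $(0,\infty)$, and contains $(0,c)$ whenever it
contains $c$. This provides $c_*$. Finally, if $g$ does not depend on $t$, then
survival does not depend on $s$.
\end{proof}

\begin{nota}
The case $0<c_*<\infty$ does occur. Consider \eqref{5.id} with a fixed positive
kernel $k$, the indicator function $Q$ of a ball, and $G(u)=Ku^2/(1+u^2)$. If
$K$ is large, then $k*(Q\,G(Q))=(K/2)\,k*Q\ge Q(\cdot-z)$ whenever $|z|\le1$.
So $Q(x-\T(t)\,v)$ is a lower solution if $|\T(t+1)-\T(t)|\,|v|\le1$ for all
$t$, and hence $c_*>0$. On the other hand,
\[
 \n{\ma_\T(2)}\le\n{k}\int Q(z-\T(1)\,v)\,
 G\big(K\,(k*Q)(z-\T(0)\,v)\big)\,\rmd z\,,
\]
which is less than $\delta$ if $|\T(1)-\T(0)|\,|v|$ is large. Taking $s=1/2$
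and $c$ large, we see that $c_*<\infty$ if $|v|$ is large.
\end{nota}

\section*{Conclusions and outlook}
For concave monotone systems, the principle that slower transitions are safer
is a property of the shape of the transition. It holds for all of them if this
shape is self-decomposable, and otherwise it fails already for scalar periodic
Riccati equations. The several critical rates observed in \cite{lnor} are
therefore an effect of fixing the phase: beyond $c_*$ the set of dangerous
phases may change with the rate, but it never becomes empty. Three questions
remain open.
\begin{itemize}[leftmargin=*]
\item Theorem~\ref{4.teorc} does not estimate the size of the set of tipping
phases. Proposition~\ref{4.proptotal} shows that its measure need not increase
with the rate, and it would be useful to know how fast it can decrease.
\item Concavity is used to make the set of safe transitions convex. We do not
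know which bistable scalar equations, such as those given by cubic polynomials,
have a threshold rate for $\arctan$ or $\tanh$.
\item Hypothesis~\ref{5.hipo} forces the per capita growth rate in
\eqref{5.rd} to be unbounded from below at low densities. This excludes the
smooth reaction terms of \cite{bfhjw}, for which uniqueness of the critical
rate is not settled here.
\end{itemize}

\appendix
\section{Proofs of Propositions \ref{4.propper} and \ref{4.propaut}}\label{A.sec}

\begin{proof}[Proof of Proposition \ref{4.propper}]
We write $\kappa_1=\kappa-2\zeta$ and $\kappa_2=\kappa+2\zeta$. For $\ep>0$ and
$\eta\in(0,T/2)$, to be chosen in this order, we define
\[
 \phi:=\phi_0+\eta^2\,,\qquad r:=\frac{\phi'}{2\phi}\,,\qquad
 p_0:=r'+r^2+\ep\kappa\,.
\]
The change of variables $y=r+\ep u$ takes
$y'=-(y-\ep\,\T(t))^2+p_0(t)+\ep\mu$ to
\begin{equation}\label{A.ecu}
 (\phi\,u)'=\phi'\,\T+(\kappa+\mu)\,\phi-\ep\,\phi\,(u-\T)^2\,,
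\end{equation}
and it preserves lower solutions. Let $I_k:=[kT,(k+1)T]$.

\smallskip
{\sc Step 1}. We find $\ep$, independent of $\eta$, such that \eqref{A.ecu}
with $\mu=-\zeta$ has a bounded lower solution whenever $\n{\T}\le N$ and
$M(\T)\le\kappa_1$.

Let $m_k:=-\int_{I_k}\phi'\,\T\big/\int_{I_k}\phi$. Since $\phi'=\phi_0'$,
$\int_{I_k}\phi\ge1$ and $\kappa_1\ge0$, we have $m_k\le\kappa_1$. In addition,
$|m_k|\int_{I_k}\phi\le C_0:=N\int_0^T|\phi_0'|$. For $t\in I_k$, we set
\[
 u(t):=\frac1{\phi(t)}\int_{kT}^t(\phi'\,\T+m_k\phi)
 =-\frac1{\phi(t)}\int_t^{(k+1)T}(\phi'\,\T+m_k\phi)\,.
\]
This function vanishes on $T\Z$, and so it is locally Lipschitz on $\R$. If
$t\in[kT,kT+\tau]$, where $\phi$ is nondecreasing, then
$\int_{kT}^t|\phi'|\le\phi(t)$ and $\int_{kT}^t\phi\le T\phi(t)$, so that
$|u(t)|\le N+C_0T$. The second expression gives the same bound on
$[(k+1)T-\tau,(k+1)T]$. On the rest of $I_k$,
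$|u|\le2C_0/\min_{[\tau,T-\tau]}\phi_0$. Hence $\n{u}\le C$ for a constant $C$
independent of $\eta$ and $\T$. We fix $\ep:=\zeta/(C+N)^2$. Then
\[
 (\phi\,u)'=\phi'\,\T+m_k\phi\le\phi'\,\T+(\kappa-2\zeta)\,\phi
 \le\phi'\,\T+(\kappa-\zeta)\,\phi-\ep\,\phi\,(u-\T)^2\,,
\]
as required. Note also that, if $\T$ is replaced by one of the constants $0$
and $1$, then $u=\T$ is a lower solution for $\mu=-\zeta$.

\smallskip
{\sc Step 2}. We find $\eta$ such that \eqref{A.ecu} with $\mu=\zeta$ has no
bounded solution whenever $\n{\T}\le N$ and $M(\T)\ge\kappa_2$.

Assume that $u$ is such a solution, and take $k$ with
$-\int_{I_k}\phi_0'\,\T\ge\kappa_2$. Let $\psi$ be the continuous function
which vanishes outside $I_k$, equals $1$ on $[kT+\eta,(k+1)T-\eta]$, and is
affine on the two remaining intervals. We multiply \eqref{A.ecu} by $\psi^2$,
integrate by parts, and complete a square, to get
\[
\begin{split}
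 \int(\psi^2\phi)'\,\T+(\kappa+\zeta)\int\psi^2\phi
 &=\int\phi\,\big(\ep\,\psi^2(u-\T)^2-2\,\psi\,\psi'\,(u-\T)\big)\\
 &\ge-\frac1\ep\int\phi\,(\psi')^2\,.
\end{split}
\]
On the two short intervals, $|\psi'|=1/\eta$, and $\phi=O(\eta^2)$ because
$\phi_0(0)=\phi_0'(0)=0$. Therefore
\[
 \int\phi\,(\psi')^2=O(\eta)\,,\quad
 \int_{I_k}|(\psi^2\phi)'-\phi_0'|=O(\eta)\,,\quad
 \int\psi^2\phi=1+O(\eta)\,.
\]
We obtain $-\zeta=-\kappa_2+\kappa+\zeta\ge-C_1\eta$, where $C_1$ does not
depend on $\eta$, $k$ or $\T$. This is false for any $\eta<\zeta/C_1$, and we
fix such a value.

\smallskip
{\sc Step 3}. For the equation given by $p_0$, the bifurcation value is at most
$-\ep\zeta$ in the situation of {\sc Step 1}, which includes the past and
future equations, and it is at least $\ep\zeta$ in that of {\sc Step 2}. By its
definition, this value changes at most by $\n{p-p_0}$ when $p_0$ is replaced by
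$p$. Since $p_0$ is continuous and $T$-periodic, there is a $T$-periodic
trigonometric polynomial $p$ with $\n{p-p_0}\le\sigma:=\ep\zeta/2$. It gives
the two stated inequalities, and {\bf f4} follows from
Theorem~\ref{3.teorlb}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{4.propaut}]
After a translation, the support of $\phi$ lies in $(-\infty,0)$. Let $\T$ be
any of the four functions $\T_1$, $\T_2$, $0$ and $1$, and let $N$ be a bound
for their norms. We define the continuous function
\[
 \ell_\T(t):=\pa{\phi}{\T^{-t}}
 =-\int_0^\infty\phi'(-l)\,\big(\T(t-l)-\T(t)\big)\,\rmd l\,,
\]
and write $\sup\ell_{\T_1}=\kappa+3\zeta$ and
$\sup\ell_{\T_2}=\kappa-3\zeta\ge0$, with $\zeta>0$. By the Weierstrass theorem
in the variable $e^{-l}$, there are $v_1,\dots,v_J\in\R$ with
\[
 2N\int_0^\infty\Big|\sum_{j=1}^Jj\,v_j\,e^{-jl}-\phi'(-l)\Big|\,\rmd l
 \le\zeta\,.
\]
The function $b_j(t):=j\,v_j\int_0^\infty e^{-jl}\,\T(t-l)\,\rmd l$ is the
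bounded solution of $b_j'=-j\,(b_j-v_j\T)$, and
\begin{equation}\label{A.filtro}
 \Big|\sum_{j=1}^J\big(b_j(t)-v_j\T(t)\big)+\ell_\T(t)\Big|\le\zeta
 \qquad\text{for $t\in\R$}\,.
\end{equation}
For $\ep,K>0$, we define $v:=(0,v_1,\dots,v_J)$ and
$F\colon\R^{J+1}\to\R^{J+1}$ by
\[
 F_0(x):=K\Big(-x_0^2+\kappa+\sum_{j=1}^Jx_j\Big)\,,\qquad
 F_j(x):=-j\,x_j-\ep\,x_j^2\quad\text{for $1\le j\le J$}\,.
\]
The map $f(t,y,\gamma):=F(y-\gamma v)$ satisfies {\bf f1}--{\bf f3} for the
componentwise order.

Let $\T$ be $\T_2$, $0$ or $1$, so that $\ell_\T\le\kappa-3\zeta$, and let
$z:=(0,b_1-\zeta/J,\dots,b_J-\zeta/J)$. By \eqref{A.filtro},
$F_0(z-\T v)\ge K\zeta=z_0'+K\zeta$. For $j\ge1$,
\[
 F_j(z-\T v)=z_j'+j\,\zeta/J-\ep\,(z_j-v_j\T)^2\ge z_j'+\zeta/(2J)
\]
if $\ep$ is small, and we fix such an $\ep$. So $z$ is a bounded strict lower
solution for any $K$. This proves {\bf f4} and $\lb_f(\T_2)<0$.

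Now let $\T=\T_1$, and assume that there is a bounded solution $y$. For
$j\ge1$, we have $(y_j-b_j)'\le-j\,(y_j-b_j)$, and boundedness gives
$y_j\le b_j$. There is an interval, of length $L>0$, on which
$\ell_{\T_1}\ge\kappa+2\zeta$. On it, \eqref{A.filtro} yields
$y_0'\le-K(y_0^2+\zeta)$, so that $\arctan(y_0/\sqrt\zeta)$ decreases at least
by $KL\sqrt\zeta$. This is impossible if we choose $K>\pi/(L\sqrt\zeta)$. Hence
$\lb_f(\T_1)>0$ by Theorem~\ref{3.teorlb}(i).
\end{proof}

\end{document}
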